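\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Talagrand Inequality for Coulomb Energies]{Talagrand Inequality for the Circular Law and for Coulomb Energies in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the free Talagrand inequality for uniformly convex potentials from the logarithmic energy on the line to the Coulomb energy on $\R^d$, for every $d\ge2$, with the same optimal constant and no smoothness assumption. For these potentials this answers a question of Chafa\"i, Hardy and Ma\"ida. The inequality also holds for the Riesz kernels with exponent $d-1\le s<d$. It fails, with any constant, when $0\le s<d-2$; the range $d-2<s<d-1$ is left open. The proof shows that two measures can always be coupled so that the energy of their interpolation is at most the average of their energies. As an application we obtain concentration of Coulomb gases in the quadratic Wasserstein distance, with the optimal Gaussian constant.
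\end{abstract}

\maketitle

\section{Introduction}

The transportation cost inequality of Talagrand \cite{T} bounds the Wasserstein distance to the standard Gaussian measure $\gamma$ by the relative entropy,
\[
W_2(\mu,\gamma)^2\le 2H(\mu|\gamma).
\]
Its counterpart in free probability, where the semicircular law replaces $\gamma$ and the logarithmic energy replaces the entropy, is due to Biane and Voiculescu \cite{BV}. Hiai, Petz and Ueda \cite{HPU} extended it to every $Q:\R\to\R$ such that $Q(x)-\rho x^2$ is convex for some $\rho>0$:
\begin{equation}\label{main}
\rho\,W_2(\mu,\mu_Q)^2\le E^Q(\mu)-E^Q(\mu_Q).
\end{equation}
Here
\begin{equation}\label{EQ}
E^Q(\mu)=\iint\Big(g(x-y)+\frac{Q(x)+Q(y)}2\Big)\mu(dx)\mu(dy),
\end{equation}
the kernel is $g(x)=-\log|x|$, and $\mu_Q$ is the probability measure minimizing $E^Q$. Ledoux \cite{L} derived the semicircular case from a free Brunn--Minkowski inequality. Popescu \cite{P1} gave a direct proof of \eqref{main}, from the convexity of the energy along monotone transport, and this method was developed further in \cite{LP}. For nonconvex potentials on the line, inequalities with the weaker distance $W_1$ were obtained in \cite{MM,P2}.

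The functional \eqref{EQ} makes sense on $\R^d$ for each of the kernels
\[
g(x)=g_s(|x|),\qquad g_s(r)=\begin{cases} r^{-s}/s,&0<s<d,\\ -\log r,&s=0,\end{cases}
\]
the Coulomb kernel being the one with $s=d-2$. When $d\ge2$ the order of the line is lost and the Hessian of $g$ has negative eigenvalues, so the proofs of \eqref{main} above do not apply. For the Coulomb kernel, Chafa\"i, Hardy and Ma\"ida \cite{CHM} proved $W_1(\mu,\mu_Q)^2\le C_Q(E^Q(\mu)-E^Q(\mu_Q))$ for potentials of at least quadratic growth, and asked for a version with $W_2$. Some further hypothesis is needed for this, since no such version can hold when $\mu_Q$ has disconnected support (Remark~\ref{connected}).

Our main result, Theorem~\ref{TQ}, is that \eqref{main} holds on $\R^d$, with the same constant, whenever $Q(x)-\rho|x|^2$ is convex and
\begin{equation}\label{range}
s=d-2\ge0\qquad\text{or}\qquad d-1\le s<d.
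\end{equation}
The potential may be nonsmooth and may take the value $+\infty$. The constant is optimal in every case, and $d=1$, $s=0$ is the theorem of \cite{HPU,P1}. In the plane we obtain a Talagrand inequality for the circular law, which contains the inequality of \cite{BV} and has an infinite dimensional family of extremal measures (Corollary~\ref{circ}). For $0\le s<d-2$ the inequality is false, whatever the constant (Proposition~\ref{fail}). We do not settle the remaining exponents $d-2<s<d-1$.

In place of monotone transport we use a coupling, in general not the optimal one, for which the energy satisfies the convexity inequality (Theorem~\ref{coupling}). This is a version for measures of the Brunn--Minkowski inequality for capacity. The inequality for sets is due to Pommerenke \cite{Pom} for planar continua, and to Borell \cite{Bo} ($s=d-2$) and Novaga and Ruffini \cite{NR} ($s=d-1$) for convex bodies. It was recently proved for arbitrary compact sets by Akman \cite{A} for $s=d-2$ and by Clark and Laugesen \cite{CL} for $d-1<s<d$. These results concern equilibrium measures without external field, and we do not use them. Our argument combines a variant of the two-point maximum principle of Rosay and Rudin \cite{RR} (see also \cite{W}), the extension of Caffarelli and Silvestre \cite{CS}, and differentiation with respect to the total mass, as in Buyarov and Rakhmanov \cite{BR}. The passage from a Pr\'ekopa--Leindler inequality to a transportation inequality is in the spirit of \cite{BL,L}.

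In the last section we treat the energy of finite configurations. We deduce concentration of Coulomb gases in $W_2$ at speed $n^2$ with the optimal constant (Theorem~\ref{conc}); the speed obtained for $W_2$ in \cite{CHM} is $n^{3/2}$.

\section{Talagrand Inequalities}

We write $\PP(K)$ for the set of probability measures on $K$, and $\Pi(\mu_0,\mu_1)$ for the set of couplings of $\mu_0$ and $\mu_1$. For a continuous cost $c\ge0$ let
\[
\mathcal T_c(\mu_0,\mu_1)=\inf_{\pi\in\Pi(\mu_0,\mu_1)}\int c\,d\pi ,
\]
so that $W_2^2=\mathcal T_c$ for $c(x,y)=|x-y|^2$. Given $\lambda\in(0,1)$ and two points or numbers $x_0,x_1$, we set $x_\lambda=(1-\lambda)x_0+\lambda x_1$. The law of $x_\lambda$ under a coupling $\pi$ is denoted by $\pi_\lambda$. The potential and the energy of a compactly supported measure are
\[
U^\mu(x)=\int g(x-y)\,\mu(dy),\qquad E(\mu)=\int U^\mu\,d\mu .
\]
Let $I^Q=\inf_{\PP(\R^d)}E^Q$. We call $Q:\R^d\to(-\infty,\infty]$ \emph{admissible} if it is lower semicontinuous, if $Q(x)\to\infty$ as $|x|\to\infty$ (for $s=0$, if $Q(x)-2\log|x|\to\infty$), and if $I^Q<\infty$. The integrand in \eqref{EQ} is then bounded below.

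We use the following classical facts, for which we refer to \cite{La,ST,S}.
\begin{itemize}
\item[(a)] For compact $K$, the energy is weakly lower semicontinuous on $\PP(K)$. If $\mu\ne\nu$ in $\PP(K)$ have finite energy, then $E(\mu-\nu)>0$. In particular $E$ is convex on $\PP(K)$.
\item[(b)] If $\mu$ has compact support and the restriction of $U^\mu$ to $\supp\mu$ is finite and continuous, then $U^\mu$ is continuous on $\R^d$.
\item[(c)] For admissible $Q$, the functional $E^Q$ has a unique minimizer $\mu_Q$, and its support is compact.
\end{itemize}
We also need Frostman's conditions in a form without exceptional sets.

\begin{lemma}\label{frost}
Let $K\subset\R^d$ be a finite union of closed balls, $W\in C(K)$ and $t>0$. Then $tE(\mu)+\int W d\mu$ has a minimizer $\mu\in\PP(K)$. Its potential is continuous on $\R^d$, and with $F=2tE(\mu)+\int Wd\mu$,
\begin{equation}\label{EL}
2tU^\mu+W\ge F\ \text{ on }K,\qquad 2tU^\mu+W=F\ \text{ on }\supp\mu .
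\end{equation}
If $W=0$ and $s\ge d-2$, then $U^\mu\le E(\mu)$ on $\R^d$, with equality on $K$.
\end{lemma}

\begin{proof}
A minimizer exists by (a), and it has finite energy because $s<d$. Let $x\in K$ with $U^\mu(x)<\infty$, and let $\tau_r$ be the normalized Lebesgue measure on $K\cap B(x,r)$. Comparing $\mu$ with $(1-\varepsilon)\mu+\varepsilon\tau_r$ gives $\int(2tU^\mu+W)d\tau_r\ge F$. The volume of $K\cap B(x,r)$ is comparable to $r^d$ for small $r$, so $U^{\tau_r}(z)\le g(\kappa(x-z))$ for some $\kappa>0$ independent of $r$ and $z$. By dominated convergence, $\int U^\mu d\tau_r=\int U^{\tau_r}d\mu\to U^\mu(x)$ as $r\to0$. This proves the inequality in \eqref{EL}. Integration against $\mu$ shows that it is an equality $\mu$-almost everywhere, hence on $\supp\mu$ by lower semicontinuity. Continuity now follows from (b).

For the last assertion, note that
\begin{equation}\label{lap}
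\Delta g(x)=(s+2-d)|x|^{-s-2},\qquad x\ne0 .
\end{equation}
Thus $U^\mu$ is subharmonic off $\supp\mu$. It equals $E(\mu)$ on $\supp\mu$ and tends to $g_s(\infty)<E(\mu)$ at infinity, so the maximum principle applies.
\end{proof}

Everything else in this section rests on the next comparison of three potentials.

\begin{lemma}\label{key}
Assume \eqref{range} and let $\lambda\in(0,1)$. Let $\nu_0,\nu_1,\nu\in\PP(\R^d)$ have compact supports and finite continuous potentials. Then there are $x_0\in\supp\nu_0$ and $x_1\in\supp\nu_1$ such that
\[
U^\nu(x_\lambda)\le(1-\lambda)U^{\nu_0}(x_0)+\lambda U^{\nu_1}(x_1).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an elliptic operator.} If $s=d-2$, let $V=H=\R^d$ and $L=\Delta$. If $s\ge d-1$, let $V=\R^d\times\R^2$, with points $X=(x,y)$, and let
\[
H=\R^d\times\R\times\{0\},\qquad L=\Delta_H+(s+1-d)\,\partial_{d+2}^2 .
\]
In both cases $\R^d\subset H\subset V$ and $\dim H\ge2$. In any orthonormal basis of $V$ that begins with a basis of $H$,
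\[
L=\sum_jm_j\partial_j^2,\qquad m_j\ge0,\qquad m_j=1\ \text{ for }j\le\dim H,\qquad\sum_jm_j=s+2 .
\]
Differentiation gives, for $X\in H$ and $(X,\varepsilon)\ne(0,0)$,
\[
L\,g_s\big(\sqrt{|X|^2+\varepsilon^2}\big)=-(s+2)\,\varepsilon^2\,(|X|^2+\varepsilon^2)^{-s/2-2}.
\]
We extend potentials of measures on $\R^d$ to $V$ by the same integral. Then $LU^\tau=0$ on $H\setminus\supp\tau$. For $\varepsilon>0$ the function
\[
h(X)=\int g_s\big(\sqrt{|X-z|^2+\varepsilon^2}\big)\,\nu(dz)
\]
is smooth on $V$ and satisfies $Lh\le0$ on $H$. By Dini's theorem, $h\to U^\nu$ locally uniformly on $\R^d$ as $\varepsilon\to0$. When $V\neq H$, the function $h$ and all the extended potentials depend only on $x$ and $|y|$, and decrease strictly in $|y|$. Again by Dini's theorem, a potential that is continuous on $\R^d$ has a continuous extension.

\emph{Step 2: two equilibrium potentials.} Suppose that the lemma is false, and put
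\[
\Phi(X_0,X_1)=(1-\lambda)U^{\nu_0}(X_0)+\lambda U^{\nu_1}(X_1)-h(X_\lambda).
\]
By compactness and continuity, we can fix $\varepsilon>0$, $\eta>0$ and finite unions of closed balls $K_i\subset\R^d$ containing $\supp\nu_i$ such that $\Phi\le-\eta$ on $K_0\times K_1$. Let $\omega_i$ minimize $E$ on $\PP(K_i)$, define $r_i>0$ by $E(\omega_i)=g_s(r_i)$, and set
\[
p_i(X)=\int g_s\big(|X-z|/r_i\big)\,\omega_i(dz).
\]
This is an increasing affine function of $U^{\omega_i}$. By Lemma~\ref{frost} and Step 1, it is continuous on $V$ and $p_i\le g_s(1)$, with equality on $K_i$. For $R\ge1$ consider the nonempty compact sets
\[
\Gamma_R=\{(X_0,X_1)\in V\times V:\ p_0(X_0)=p_1(X_1)=g_s(R)\},
\]
and let $\phi(R)=\max_{\Gamma_R}\Phi$. We claim that
\begin{equation}\label{one}
\phi(1)\le-\eta .
\end{equation}
If $s\ge d-1$, then $p_i<g_s(1)$ off $\R^d$ by strict monotonicity in $|y|$. Also $p_i$ has no maximum in $\R^d\setminus K_i$, where its Laplacian in $x$ is positive by \eqref{lap}. Hence $\Gamma_1=K_0\times K_1$. If $s=d-2$, then $p_i<g_s(1)$ on the unbounded component of $\R^d\setminus K_i$, by the strong maximum principle. On the bounded components $\Phi$ is subharmonic in $X_i$, so the bound $\Phi\le-\eta$ extends to them, one variable at a time. This proves \eqref{one}.

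\emph{Step 3: behavior at infinity.} Choose $b\ge\varepsilon$ such that $K_0$, $K_1$ and $\supp\nu$ lie in $B(0,b)$. On $\Gamma_R$ we have $\big||X_i|-r_iR\big|\le b$, and therefore $|X_\lambda|\le r_\lambda R+b$. For large $R$ the set $\Gamma_R$ contains a pair on a common ray from the origin, and for this pair $|X_\lambda|\ge r_\lambda R-b$. Now $U^{\nu_i}(X)$ and $h(X)$ equal $g_s(|X|)+O(|X|^{-s-1})$ at infinity, and $h(X)\ge g_s(|X|+2b)$ everywhere. It follows that
\begin{equation}\label{infty}
\lim_{R\to\infty}R^s\phi(R)=(1-\lambda)g_s(r_0)+\lambda g_s(r_1)-g_s(r_\lambda)\ge0,
\end{equation}
since $g_s$ is convex on $(0,\infty)$. In Step 4 we prove that for $1<R<R'$,
\begin{equation}\label{chord}
\phi(R)\le\theta\,\phi(1)+(1-\theta)\,\phi(R'),\qquad\theta=\frac{g_s(R)-g_s(R')}{g_s(1)-g_s(R')} .
\end{equation}
Let $R'\to\infty$. Then $\theta\to R^{-s}$. Moreover $(1-\theta)\phi(R')\to0$, because $\phi(R')\to0$ if $s>0$, while $\phi(R')$ is bounded and $\theta\to1$ if $s=0$. Hence $R^s\phi(R)\le\phi(1)\le-\eta$ for all $R>1$, which contradicts \eqref{infty}.

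\emph{Step 4: proof of \eqref{chord}.} Let $\ell$ be the affine function with $\ell(g_s(1))=\phi(1)$ and $\ell(g_s(R'))=\phi(R')$. Put
\[
A_i=\{p_i\ge g_s(R')\},\qquad O_i=\{g_s(R')<p_i<g_s(1)\},\qquad\Gamma=\bigcup_{1\le R\le R'}\Gamma_R .
\]
The sets $A_i$ and $\Gamma$ are compact, and $O_i$ is open and disjoint from $K_i$. The function $\Phi-\ell(p_0(X_0))$ is nonpositive on $\Gamma_1\cup\Gamma_{R'}$, and \eqref{chord} says that it is nonpositive on $\Gamma$. Suppose that it is not. Then for small $\kappa>0$, all the maximum points on $\Gamma$ of
\[
\Psi=\Phi-\ell(p_0(X_0))+\kappa\,(|X_0|^2+|X_1|^2)
\]
lie in $O_0\times O_1$. Consider the maximum points on $A_0\times A_1$ of
\[
\Psi_N=\Psi-N\big(p_0(X_0)-p_1(X_1)\big)^2 .
\]
As $N\to\infty$, they can accumulate only at maximum points of $\Psi$ on $\Gamma$. So for some $N$ there is one, $(X_0,X_1)$, in $O_0\times O_1$. We may assume that $X_0,X_1\in H$. Indeed, when $V\ne H$, replacing $y_i$ by $(|y_i|,0)$ for $i=0,1$ does not decrease $|y_\lambda|$, hence does not decrease $-h(X_\lambda)$, and it leaves the other terms unchanged.

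The gradients $a_i=\nabla p_i(X_i)$ then belong to $H$. Choose the orthonormal basis $(e_j)$ of Step 1 so that $a_0$ and $a_1$ lie in the plane spanned by $e_1,e_2$, and identify this plane with $\C$. Choose $(w_0,w_1)\in\C^2\setminus\{0\}$ with
\begin{equation}\label{match}
\overline{a_0}\,w_0=\overline{a_1}\,w_1 .
\end{equation}
Consider the following real linear maps $\xi:\C\to V$, with weights $m_\xi$: the maps $w\mapsto w$ and $w\mapsto iw$, with weight $1$, and for each $j\ge3$ the maps $w\mapsto(\operatorname{Re}w)e_j$ and $w\mapsto(\operatorname{Im}w)e_j$, with weight $m_j$. For every smooth $f$ and every $w\in\C$,
\begin{equation}\label{trace}
\sum_\xi m_\xi\,D^2f\big(\xi(w),\xi(w)\big)=|w|^2Lf .
\end{equation}
Move $(X_0,X_1)$ in the direction $(\xi(w_0),\xi(w_1))$. Then $X_\lambda$ moves in the direction $\xi(w_\lambda)$. The first derivative of $p_0-p_1$ vanishes, by \eqref{match} for the first two maps and by orthogonality for the others. So the second derivative of $(p_0-p_1)^2$ is $2(p_0-p_1)$ times that of $p_0-p_1$. The second derivative of $\Psi_N$ is nonpositive in each of these directions. We sum with the weights $m_\xi$, and use \eqref{trace} and $LU^{\nu_i}(X_i)=Lp_i(X_i)=0$. The result is
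\[
0\ \ge\ -|w_\lambda|^2Lh(X_\lambda)+2\kappa(s+2)\big(|w_0|^2+|w_1|^2\big).
\]
The right side is positive, and this contradiction completes the proof.
\end{proof}

We next turn Lemma~\ref{key} into a Pr\'ekopa--Leindler inequality. Fix a closed ball $B\subset\R^d$, and for $W\in C(B)$ let
\[
J(W)=\min_{\mu\in\PP(B)}\Big(E(\mu)+\int Wd\mu\Big).
\]

\begin{proposition}\label{PL}
Assume \eqref{range} and let $\lambda\in(0,1)$. If $W,W_0,W_1\in C(B)$ satisfy
\begin{equation}\label{hyp}
W(x_\lambda)\le(1-\lambda)W_0(x_0)+\lambda W_1(x_1)\qquad\text{for all }x_0,x_1\in B,
\end{equation}
then $J(W)\le(1-\lambda)J(W_0)+\lambda J(W_1)$.
\end{proposition}

\begin{proof}
For $t>0$ let $f(t)$ be the minimum of $tE(\mu)+\int Wd\mu$ on $\PP(B)$. Let $\mu^t$ be the minimizer and $F(t)$ the constant in \eqref{EL}. The function $f$ is concave and is bounded near $0$. Since $f(t')\le f(t)+(t'-t)E(\mu^t)$, we have $f'(t)=E(\mu^t)$ wherever $f$ is differentiable. Thus $tf(t)$ is locally Lipschitz on $(0,\infty)$, tends to $0$ at $0$, and satisfies
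\[
(tf)'(t)=2tE(\mu^t)+\int Wd\mu^t=F(t)\qquad\text{for almost every }t.
\]
Define $f_i$, $\mu_i^t$ and $F_i$ in the same way from $W_i$. Lemma~\ref{key}, applied to $\mu_0^t,\mu_1^t,\mu^t$, provides points $x_i\in\supp\mu_i^t$ for which, by \eqref{EL} and \eqref{hyp},
\begin{align*}
F(t)&\le2tU^{\mu^t}(x_\lambda)+W(x_\lambda)\\
&\le(1-\lambda)\big(2tU^{\mu_0^t}+W_0\big)(x_0)+\lambda\big(2tU^{\mu_1^t}+W_1\big)(x_1)=(1-\lambda)F_0(t)+\lambda F_1(t).
\end{align*}
Integrating over $(0,1)$ gives $f(1)\le(1-\lambda)f_0(1)+\lambda f_1(1)$.
\end{proof}

The dual form of this proposition is the substitute for displacement convexity.

\begin{theorem}\label{coupling}
Assume \eqref{range} and let $\lambda\in(0,1)$. For any compactly supported $\mu_0,\mu_1\in\PP(\R^d)$ of finite energy, there is $\pi\in\Pi(\mu_0,\mu_1)$ such that
\[
E(\pi_\lambda)\le(1-\lambda)E(\mu_0)+\lambda E(\mu_1).
\]
\end{theorem}

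\begin{proof}
Let $B$ contain both supports. By (a) and the Fenchel--Moreau theorem,
\[
E(\nu)=\sup_{W\in C(B)}\Big(J(W)-\int Wd\nu\Big),\qquad\nu\in\PP(B).
\]
The set $\Pi=\Pi(\mu_0,\mu_1)$ is convex and weakly compact. The quantity $J(W)-\int W(x_\lambda)d\pi$ is continuous and affine in $\pi$, and continuous and concave in $W$. The minimax theorem \cite{Si} therefore gives
\[
\min_{\pi\in\Pi}E(\pi_\lambda)=\sup_{W\in C(B)}\Big(J(W)-\max_{\pi\in\Pi}\int W(x_\lambda)\,d\pi\Big).
\]
By Kantorovich duality \cite[Theorem 1.3]{V}, the inner maximum is the infimum of $(1-\lambda)\int W_0d\mu_0+\lambda\int W_1d\mu_1$ over the pairs $W_0,W_1\in C(B)$ satisfying \eqref{hyp}. For each such pair, Proposition~\ref{PL} and the definition of $J(W_i)$ give
\[
J(W)-(1-\lambda)\int W_0\,d\mu_0-\lambda\int W_1\,d\mu_1\le(1-\lambda)E(\mu_0)+\lambda E(\mu_1).\qedhere
\]
\end{proof}

\begin{remark}\label{BM}
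For a bounded random vector $X$ whose law has finite energy $e$, let $r(X)=g_s^{-1}(e)$. This quantity is homogeneous of degree one. Apply Theorem~\ref{coupling} to $X_i/r(X_i)$ with $\lambda=r(X_1)/(r(X_0)+r(X_1))$. It shows that $X_0$ and $X_1$ can be coupled so that
\[
r(X_0+X_1)\ge r(X_0)+r(X_1).
\]
Taking the equilibrium measures of two compact sets, one recovers the capacitary Brunn--Minkowski inequalities quoted in the introduction.
\end{remark}

\begin{corollary}\label{general}
Assume \eqref{range} and let $\lambda\in(0,1)$. Let $Q,Q_0,Q_1$ be admissible, let $c\ge0$ be continuous, and suppose that
\[
Q(x_\lambda)+c(x_0,x_1)\le(1-\lambda)Q_0(x_0)+\lambda Q_1(x_1)\qquad\text{for all }x_0,x_1\in\R^d .
\]
Then for all $\mu_0,\mu_1\in\PP(\R^d)$,
\[
I^Q+\mathcal T_c(\mu_0,\mu_1)\le(1-\lambda)E^{Q_0}(\mu_0)+\lambda E^{Q_1}(\mu_1).
\]
\end{corollary}

\begin{proof}
We may assume that the right side is finite. If the supports are compact, take $\pi$ from Theorem~\ref{coupling}, integrate the hypothesis against $\pi$, and use $I^Q\le E(\pi_\lambda)+\int Q(x_\lambda)d\pi$. In general, condition $\mu_i$ on the ball $B(0,R)$ and let $R\to\infty$. The right side converges by dominated convergence, and $\mathcal T_c$ is weakly lower semicontinuous.
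\end{proof}

We can now prove the main result.

\begin{theorem}\label{TQ}
Assume \eqref{range}. Let $Q:\R^d\to(-\infty,\infty]$ be lower semicontinuous with $I^Q<\infty$, and suppose that $Q(x)-\rho|x|^2$ is convex for some $\rho>0$. Then for every $\mu\in\PP(\R^d)$,
\begin{equation}\label{tal}
\rho\,W_2(\mu,\mu_Q)^2\le E^Q(\mu)-I^Q .
\end{equation}
For $Q(x)=\rho|x|^2$, equality holds for all the translates of $\mu_Q$.
\end{theorem}

\begin{proof}
The potential grows at least quadratically, so it is admissible. The convexity assumption says that Corollary~\ref{general} applies with $Q_0=Q_1=Q$ and $c(x_0,x_1)=\rho\lambda(1-\lambda)|x_0-x_1|^2$. With $\mu_0=\mu_Q$ and $\mu_1=\mu$ we get
\[
\rho\lambda(1-\lambda)W_2(\mu,\mu_Q)^2\le\lambda\big(E^Q(\mu)-I^Q\big).
\]
Divide by $\lambda$ and let $\lambda\to0$. If $Q(x)=\rho|x|^2$, then $\mu_Q$ is symmetric by uniqueness, and for its translate by $v$ both sides of \eqref{tal} equal $\rho|v|^2$.
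\end{proof}

For a convex potential that is not uniformly convex, the quadratic cost is replaced by the remainder in Taylor's formula.

\begin{theorem}\label{bregman}
Assume \eqref{range}. Let $Q\in C^1(\R^d)$ be convex and admissible, and let $c_Q(x,y)=Q(y)-Q(x)-\nabla Q(x)\cdot(y-x)$. Then for every $\mu\in\PP(\R^d)$,
\[
\mathcal T_{c_Q}(\mu_Q,\mu)\le E^Q(\mu)-I^Q .
\]
\end{theorem}

\begin{proof}
The costs $c^\lambda(x_0,x_1)=Q(x_1)-Q(x_0)-(Q(x_\lambda)-Q(x_0))/\lambda$ are continuous and nonnegative, and they increase to $c_Q$ as $\lambda\downarrow0$. Corollary~\ref{general} with $c=\lambda c^\lambda$ shows that the set of $\pi\in\Pi(\mu_Q,\mu)$ with $\int c^\lambda d\pi\le E^Q(\mu)-I^Q$ is nonempty. These sets are weakly compact and nested, so they have a common element. We conclude by monotone convergence.
\end{proof}

When $c_Q(x,y)\ge\kappa|x-y|^p$, this is an inequality for $W_p$. On the line, such inequalities were proved in \cite{LP}.

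\begin{remark}\label{connected}
Let $Q$ be admissible, and suppose that $\supp\mu_Q$ is the union of two disjoint nonempty compact sets. Let $\alpha$ and $\alpha'$ be the normalized restrictions of $\mu_Q$ to them. For small $|t|$, the measure $\mu=\mu_Q+t(\alpha-\alpha')$ is a probability. Its energy $E^Q(\mu)$ is a quadratic polynomial in $t$ with a minimum at $0$, so $E^Q(\mu)-I^Q=O(t^2)$. On the other hand, $W_2(\mu,\mu_Q)^2$ is at least $|t|$ times the squared distance between the two sets. Thus \eqref{tal} fails for every $\rho>0$. In particular, under the hypotheses of Theorem~\ref{TQ} the support of $\mu_Q$ is connected.
\end{remark}

For $d=2$, $s=0$ and $Q(z)=|z|^2$, the minimizer is the circular law and $I^Q=3/4$.

\begin{corollary}\label{circ}
Let $\mu_\circ$ be the uniform distribution on the unit disc. For every $\mu\in\PP(\C)$ with finite second moment,
\[
W_2(\mu,\mu_\circ)^2\le\int|z|^2\mu(dz)-\iint\log|z-w|\,\mu(dz)\mu(dw)-\frac34 .
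\]
Equality holds whenever $\mu$ is the image of $\mu_\circ$ under $T(z)=z+\overline{f(z)}$, where $f$ is holomorphic in the disc and $|f'|\le1$.
\end{corollary}

\begin{proof}
Only the equality needs a proof. If $G'=f$, then $T$ is the gradient of the convex function $|z|^2/2+\operatorname{Re}G$. It is therefore an optimal map \cite[Theorem 2.12]{V}, and $W_2(\mu,\mu_\circ)^2=\int|f|^2d\mu_\circ$. Since $\int zf(z)\,d\mu_\circ=0$, we also have $\int|z|^2d\mu=\frac12+\int|f|^2d\mu_\circ$. It remains to see that $E(\mu)=E(\mu_\circ)=1/4$. For $z\ne w$ in the open disc and $|\zeta|=1$,
\[
|T(\zeta z)-T(\zeta w)|=\big|\overline{z-w}+\zeta\,(f(\zeta z)-f(\zeta w))\big| .
\]
The function of $\zeta$ on the right, inside the modulus, is holomorphic near the closed disc. It has no zero in the open disc, because its second term has modulus at most $|\zeta|^2|z-w|$. By Jensen's formula, the mean of $\log|T(\zeta z)-T(\zeta w)|$ over $|\zeta|=1$ is $\log|z-w|$. We integrate in $z$ and $w$ and use the rotation invariance of $\mu_\circ$.
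\end{proof}

The choice $f(z)=\tau z$, $0<\tau<1$, gives the elliptic laws, and $f(z)=z$ gives the semicircular law $\sigma$ on $[-2,2]$. For $\mu$ carried by the real line,
\[
W_2(\mu,\mu_\circ)^2=\frac12W_2(\mu,\sigma)^2+\frac12\int x^2\mu(dx),
\]
and Corollary~\ref{circ} becomes exactly the inequality of Biane and Voiculescu. A related statement for finitely many particles, also sharp in spite of the lack of convexity, is Chafa\"i's Poincar\'e inequality for the Ginibre ensemble \cite{C}.

We now show that the Coulomb exponent is the smallest nonnegative one for which Theorem~\ref{TQ} can hold.

\begin{proposition}\label{fail}
Let $0\le s<d-2$. There is an admissible $Q$, with $Q(x)-\rho|x|^2$ convex for some $\rho>0$, such that
\[
\inf_{\mu\ne\mu_Q}\frac{E^Q(\mu)-I^Q}{W_2(\mu,\mu_Q)^2}=0 .
\]
\end{proposition}

\begin{proof}
Let $k\le d$ be the integer with $k-3\le s<k-2$. We work in $\R^k\subset\R^d$, and $Q$ will be $+\infty$ outside the closed unit ball $B$ of $\R^k$. Let $\omega$ be the uniform distribution on $\partial B$. The radial function $u=-U^\omega$ is continuous because $s<k-1$. In the open ball, \eqref{lap} gives
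\[
\Delta u(x)=(k-2-s)\int|x-z|^{-s-2}\,\omega(dz).
\]
This function is radial and subharmonic, since $s+2\ge k-2$. Hence it is nondecreasing in $r=|x|$, and at least $k-2-s$. The eigenvalues of $D^2u$ are $u'/r$ and $u''$. The first is $1/k$ times the mean of $\Delta u$ over the ball of radius $r$, and the second is $\Delta u-(k-1)u'/r\ge\Delta u/k$. So both are at least $(k-2-s)/k>0$.

Let $\nu\in\PP(B)$ have a smooth compactly supported density that is positive at $0$. Put $\mu_*=(1-\delta)\omega+\delta\nu$, and $Q=-2U^{\mu_*}$ on $B$. Since $U^\nu$ is smooth, $Q$ is uniformly convex for small $\delta>0$. For $\mu\in\PP(B)$ of finite energy we have $E^Q(\mu)=E(\mu-\mu_*)-E(\mu_*)$. Thus $\mu_Q=\mu_*$ and $E^Q(\mu)-I^Q=E(\mu-\mu_*)$.

Take a smooth $\varphi\not\equiv0$ supported in $B$, with integral $0$ and so small that $\mu_r=\mu_*+\varphi(x/r)\,dx$ is a probability for all small $r$. By scaling, $E(\mu_r-\mu_*)=Cr^{2k-s}$. The function $\varphi(x/r)$ vanishes outside $rB$. Applying the Cauchy--Schwarz inequality to an optimal coupling, we get
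\[
r^k\int\varphi^2dx=\int\varphi(x/r)\,d(\mu_r-\mu_*)\le\frac{\|\nabla\varphi\|_\infty}{r}\,W_2(\mu_r,\mu_*)\big(\mu_r(rB)+\mu_*(rB)\big)^{1/2}.
\]
Hence $W_2(\mu_r,\mu_*)^2\ge C'r^{k+2}$ with $C'>0$, and the quotient is $O(r^{k-2-s})\to0$.
\end{proof}

\begin{remark}
For $d\ge2$ and $d-2<s<d-1$ we do not know whether Theorem~\ref{TQ} holds. The proof breaks down only in Lemma~\ref{key}, where the coefficient $s+1-d$ of $L$ becomes negative. By Remark~\ref{BM}, extending that lemma would also prove the Brunn--Minkowski inequality for Riesz capacity in this range, which is an open conjecture; see \cite{NR,CL}.
\end{remark}

\section{Discrete Energy for Coulomb Gases}

From now on $d\ge2$ and $s=d-2$. The potential $Q$ is of class $C^2$, $Q(x)-\rho|x|^2$ is convex for some $\rho>0$, and $\Delta Q\le\Lambda$. For $n\ge2$ and $\mathbf x=(x_1,\dots,x_n)\in(\R^d)^n$, let
\[
\mu(\mathbf x)=\frac1n\sum_{i=1}^n\delta_{x_i},\qquad E^Q_n(\mathbf x)=\frac1n\sum_{i=1}^nQ(x_i)+\frac1{n^2}\sum_{i\ne j}g(x_i-x_j).
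\]
We pass from measures to configurations by smearing the charges, as in \cite{MM,CHM}. The functions $g$ and $Q(x)-\Lambda|x|^2/(2d)$ are superharmonic. So for every radial probability measure $\tau$ carried by the closed ball of radius $\varepsilon$,
\begin{equation}\label{smear}
g*\tau\le g,\qquad Q*\tau\le Q+\frac{\Lambda\varepsilon^2}{2d}.
\end{equation}

\begin{proposition}\label{TQd}
For all $\mathbf x\in(\R^d)^n$ and $\varepsilon>0$,
\[
\rho\,\big(W_2(\mu(\mathbf x),\mu_Q)-\varepsilon\big)_+^2\le E_n^Q(\mathbf x)-I^Q+\frac{g_s(\varepsilon)}n+\frac{\Lambda\varepsilon^2}{2d}.
\]
\end{proposition}

\begin{proof}
Let $\tau$ be uniform on the sphere of radius $\varepsilon$, so that $E(\tau)=g_s(\varepsilon)$, and let $\mu=\mu(\mathbf x)*\tau$. By \eqref{smear},
\[
E^Q(\mu)\le E_n^Q(\mathbf x)+\frac{g_s(\varepsilon)}n+\frac{\Lambda\varepsilon^2}{2d}.
\]
Since $W_2(\mu,\mu(\mathbf x))\le\varepsilon$, the claim follows from Theorem~\ref{TQ}.
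\end{proof}

Set $a_n=n\log n$ if $d=2$, and $a_n=n^{2-2/d}$ if $d\ge3$. For $\varepsilon=n^{-1/d}$, the last two terms in Proposition~\ref{TQd} are $O(a_n/n^2)$. The mean of $E_n^Q$ under $\mu_Q^{\otimes n}$ is $I^Q-E(\mu_Q)/n$. Consequently the minimizers $\mathbf y_n$ of $E^Q_n$ satisfy $W_2(\mu(\mathbf y_n),\mu_Q)=O(\sqrt{a_n}/n)$.

The Coulomb gas at inverse temperature $\beta>0$ is the probability measure
\[
P_{n,\beta}(d\mathbf x)=\frac1{Z_{n,\beta}}\exp\Big(-\frac\beta2n^2E_n^Q(\mathbf x)\Big)d\mathbf x .
\]
For $d=\beta=2$ and $Q(z)=|z|^2$, this is the law of the eigenvalues of the complex Ginibre ensemble.

\begin{theorem}\label{conc}
There is a constant $C$, depending only on $d$, $\beta$ and $Q$, such that for all $n\ge2$ and $r>0$,
\[
P_{n,\beta}\Big(W_2(\mu(\mathbf x),\mu_Q)\ge r+n^{-1/d}\Big)\le\exp\Big(-\frac{\beta\rho}2\,n(n-1)\,r^2+Ca_n\Big).
\]
For $Q(x)=\rho|x|^2$, the constant $\beta\rho/2$ cannot be replaced by a larger one.
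\end{theorem}

\begin{proof}
The value of $C$ may change from line to line. Let $\varepsilon=n^{-1/d}$, and let $\nu$ be the convolution of $\mu_Q$ with the uniform distribution on $B(0,\varepsilon)$. Its density is at most $Cn$. Also $E(\nu)\ge-C$, since the supports stay bounded, and $E^Q(\nu)\le I^Q+C\varepsilon^2$ by \eqref{smear}. Jensen's inequality with respect to $\nu^{\otimes n}$ gives
\begin{equation}\label{Z}
\log Z_{n,\beta}\ge-\frac\beta2n^2\Big(E^Q(\nu)-\frac{E(\nu)}n\Big)-n\log(Cn)\ge-\frac\beta2n^2I^Q-Ca_n .
\end{equation}
Put $D=(W_2(\mu(\mathbf x),\mu_Q)-\varepsilon)_+$. By Proposition~\ref{TQd} and \eqref{Z}, the density of $P_{n,\beta}$ is at most $\exp(-\beta\rho n^2D^2/2+Ca_n)$. The triangle inequality shows that $(\frac1n\sum|x_i|^2)^{1/2}\le D+C$, so $nD^2\ge\frac12\sum|x_i|^2-Cn$. On the event $\{D\ge r\}$ we therefore have
\[
n^2D^2\ge n(n-1)r^2+\frac12\sum_{i=1}^n|x_i|^2-Cn .
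\]
The Gaussian integral over $(\R^d)^n$ contributes a factor at most $e^{Cn}$, and the bound follows.

If $Q(x)=\rho|x|^2$, the barycenter $\bar x=\frac1n\sum x_i$ has a density proportional to $\exp(-\beta\rho n^2|\bar x|^2/2)$. Since $W_2(\mu(\mathbf x),\mu_Q)\ge|\bar x|$, the constant is optimal.
\end{proof}

\begin{corollary}
Let $\mathbf x_n$ have law $P_{n,\beta}$, with all the $\mathbf x_n$ defined on one probability space. Then almost surely $W_2(\mu(\mathbf x_n),\mu_Q)$ is $O(n^{-1/d})$ if $d\ge3$, and $O(\sqrt{\log n/n})$ if $d=2$.
\end{corollary}

\begin{proof}
Take $r=M\sqrt{a_n}/n$ with $M$ large in Theorem~\ref{conc}, and apply the Borel--Cantelli lemma.
\end{proof}

For $d=\beta=2$ and under regularity assumptions, the expected distance is known to be $O(n^{-1/2})$, without the logarithm; see \cite{G} and the references there.

\end{document}
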